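# Higher torsion classes: t-structures, maximal lifts, and universality of their lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadollahi, Jørgensen, Schroll and Treffinger embedded the poset of $n$-torsion classes of an $n$-cluster tilting subcategory into the torsion classes of the ambient abelian length category. We classify $n$-torsion classes by t-structures, with no finiteness hypothesis. We determine all torsion classes inducing a given $n$-torsion class, and obtain an embedding that preserves all meets. Finally, for each $n\ge2$, we show that every finite lattice is an interval of $n$-torsion classes over a finite-dimensional algebra. Hence no lattice embedding exists in general, and a question of Segovia has a negative answer.

## 1. Known and new results

Let $\mathcal M$ be an $n$-cluster tilting subcategory of an essentially small abelian category $\mathcal A$. Every essentially small $n$-abelian category arises in this way [EN, K].

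Following [Jø], a full, isomorphism-closed subcategory $\mathcal U\subseteq\mathcal M$ is an *$n$-torsion class* if each $M\in\mathcal M$ lies in an $n$-exact sequence
$$0\to tM\to M\to V^1\to\cdots\to V^n\to0 \tag{1}$$
such that $tM\in\mathcal U$ and $0\to\operatorname{Hom}(U,V^1)\to\cdots\to\operatorname{Hom}(U,V^n)\to0$ is exact for all $U\in\mathcal U$. Put $fM=M/tM$, and write $n\text{-tors}\,\mathcal M$ for the poset of $n$-torsion classes. A torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal A$ *induces* $\mathcal U$ if its torsion subobject of each $M\in\mathcal M$ is $tM$. In that case $\mathcal U=\mathcal T\cap\mathcal M$.

**Previous results.**

* For a length category $\mathcal A$, [AJST, Theorem 1.1] shows that the smallest torsion class $T(\mathcal U)$ containing $\mathcal U$ induces $\mathcal U$. So $T$ is an embedding of posets, and its image is described there by three conditions.
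* In the same setting, August, Haugland, Jacobsen, Kvamme, Palu and Treffinger [A1] characterise $n$-torsion classes by closure under $n$-extensions and $n$-quotients. They deduce that $n\text{-tors}\,\mathcal M$ is a complete lattice whose meets are intersections.
* Over a finite-dimensional algebra, the same authors [A2] characterise the torsion classes that induce some $n$-torsion class. They also inject the *functorially finite* $n$-torsion classes into $(n+1)$-term silting complexes, and hence into t-structures. For $n$-representation-finite algebras, [Jø] describes $n$-torsion classes by aisles in an $(n+2)$-angulated category.
* Lattices of ordinary torsion classes are semidistributive [DIRRT], whereas $n\text{-tors}\,\mathcal M$ need not be [A1]. Segovia [S1, S2] proved that it is join-semidistributive for higher Auslander and Nakayama algebras of type A, and asked whether this always holds [S1, Question 5.13].

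**New results.** Put $D=D^b(\mathcal A)$. We write t-structures as pairs $(\mathcal X,\mathcal Y)$ with $\mathcal X[1]\subseteq\mathcal X$, $\mathcal Y[-1]\subseteq\mathcal Y$, $\operatorname{Hom}(\mathcal X,\mathcal Y)=0$ and $D=\mathcal X*\mathcal Y$. Let $\sigma\colon D\to\mathcal X$ denote the truncation.

**Theorem A.** *For arbitrary $\mathcal A$, the map $\mathcal X\mapsto\mathcal X\cap\mathcal M$ is an order isomorphism onto $n\text{-tors}\,\mathcal M$ from the poset of t-structures with $D^{\le-n}\subseteq\mathcal X\subseteq D^{\le0}$ that satisfy*
$$\sigma(M[n-1])\in(\mathcal X\cap\mathcal M)[n-1]\quad\text{for all }M\in\mathcal M. \tag{$*$}$$

For $n=1$, condition $(*)$ is automatic and this is the Happel–Reiten–Smalø correspondence [HRS].

Let $\mathcal U^+$ consist of the objects of $\mathcal A$ that have a left $\mathcal M$-approximation with target in $\mathcal U$.

**Theorem B.** *Let $\mathcal U$ be an $n$-torsion class.*

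1. *A torsion pair $(\mathcal T,\mathcal F)$ induces $\mathcal U$ if and only if $\mathcal U\subseteq\mathcal T\subseteq\mathcal U^+$.*
2. *If $\mathcal A$ is noetherian, there is a least such $\mathcal T$. If $\mathcal A$ is artinian, $\mathcal U^+$ is the greatest.*
3. *If $\mathcal A$ is a length category, $\mathcal U\mapsto\mathcal U^+$ is an embedding $n\text{-tors}\,\mathcal M\to\operatorname{tors}\mathcal A$ that preserves all meets.*
4. *For every $n\ge2$, the embedding $T$ of [AJST] can fail to preserve binary meets.*

Our main result is the following.

**Theorem C.** *Fix $n\ge2$ and a field $\Bbbk$.*

1. *Every finite lattice is isomorphic to an interval in $n\text{-tors}(\operatorname{add}M)$ for some $n$-cluster tilting module $M$ over a finite-dimensional $\Bbbk$-algebra.*
2. *Let $\mathcal M$ range over the $n$-cluster tilting subcategories of length categories such that $\mathcal M$ has countably many indecomposables. The intervals in the lattices $n\text{-tors}\,\mathcal M$ are, up to isomorphism, exactly the algebraic lattices with countably many compact elements.*

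Thus Segovia's question has a negative answer for every $n\ge2$, and no nontrivial lattice identity holds in all lattices of $n$-torsion classes. Also, Theorem B(3) cannot be extended to joins by any choice of map: in general $n\text{-tors}\,\mathcal M$ is not a sublattice of any semidistributive lattice.

We do not decide whether $\mathcal U$ is induced by a torsion pair when $\mathcal A$ satisfies no chain condition. Theorem A does not need this.

## 2. Preliminaries

We use the following standard facts; see [Ja, §3], in particular Proposition 3.17.

* The $n$-exact sequences in $\mathcal M$ are the exact sequences with $n+2$ terms, all in $\mathcal M$.
* Every $Y\in\mathcal A$ has a $\operatorname{Hom}(\mathcal M,-)$-exact resolution $0\to M_{n-1}\to\cdots\to M_0\to Y\to0$ with $M_i\in\mathcal M$.
* Every $Y\in\mathcal A$ has a coresolution $0\to Y\to V^1\to\cdots\to V^n\to0$ with $V^i\in\mathcal M$.

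The next lemma is a variant of [AJST, Lemma 3.5].

**Lemma 2.1.** *A full, isomorphism-closed subcategory $\mathcal U\subseteq\mathcal M$ is an $n$-torsion class if and only if each $M\in\mathcal M$ has a subobject $tM\in\mathcal U$ with $\operatorname{Ext}^i(\mathcal U,M/tM)=0$ for $0\le i<n$.*

*Proof.* A sequence (1) is the same as a subobject $tM\in\mathcal M$ together with a coresolution $V^\bullet$ of $M/tM$. Since $\operatorname{Ext}^j(\mathcal M,\mathcal M)=0$ for $0<j<n$, dimension shifting identifies the cohomology of $\operatorname{Hom}(U,V^\bullet)$ at $V^{i+1}$ with $\operatorname{Ext}^i(U,M/tM)$ for $0\le i<n$. ∎

It follows that every map from an object of $\mathcal U$ to $M$ lands in $tM$. Hence $t$ and $f$ are additive functors, and $\mathcal U$ is closed under sums and summands. A simple object $S\in\mathcal M$ either lies in $\mathcal U$ or satisfies $\operatorname{Hom}(\mathcal U,S)=0$.

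In a length category we identify such subcategories with their sets of indecomposables. We use two further facts there.

**(S)** A set of indecomposables of $\mathcal M$ with no nonzero maps to the other indecomposables of $\mathcal M$ is an $n$-torsion class. Indeed, take $tM\in\{0,M\}$ for indecomposable $M$ in Lemma 2.1.

**(E)** If an $n$-exact sequence has radical differentials and its end terms lie in an $n$-torsion class, then so do all its terms. This follows from [A1, Theorem 1.1], because such a sequence is a summand of every equivalent sequence [HJ, Proposition 2.4].

## 3. Proof of Theorem A

We first describe the extended heart $D^{[1-n,0]}$. Extended hearts are studied in [Z, MNO], and we claim no novelty for this lemma.

**Lemma 3.1.** *Every $C\in D^{[1-n,0]}$ is isomorphic to a complex over $\mathcal M$ concentrated in degrees $1-n,\dots,0$.*

*Proof.* Represent $C$ by a complex in these degrees. For $i=1-n,\dots,-1$ in turn, embed the term of degree $i$ in an object of $\mathcal M$ and replace the next term by the pushout. Each step is a quasi-isomorphism.

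The result is the cone of a chain map $N\to Y$, where $Y\in\mathcal A$ and $N$ is a complex over $\mathcal M$ in degrees $2-n,\dots,0$. This map lifts to the $\operatorname{Hom}(\mathcal M,-)$-exact resolution $M_\bullet$ of $Y$. The cone of $N\to M_\bullet$ is the required complex. ∎

Let $\mathcal U$ be an $n$-torsion class. Define:

* $\mathcal X_{\mathcal U}$, the extension closure of $D^{\le-n}$ and all $\mathcal U[i]$ with $i\ge0$;
* $\mathcal Y_{\mathcal U}$, the extension closure of $D^{\ge1}$ and all $fM[j]$ with $M\in\mathcal M$ and $j\le n-1$.

These are closed under $[1]$ and $[-1]$ respectively, and $D^{\le -n}\subseteq\mathcal X_{\mathcal U}\subseteq D^{\le0}$. Lemma 2.1 gives $\operatorname{Hom}(\mathcal X_{\mathcal U},\mathcal Y_{\mathcal U})=0$.

For a complex $M^\bullet$ as in Lemma 3.1, the termwise exact sequence $0\to tM^\bullet\to M^\bullet\to fM^\bullet\to0$ has $tM^\bullet\in\mathcal X_{\mathcal U}$ and $fM^\bullet\in\mathcal Y_{\mathcal U}$. Therefore
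$$D=D^{\le-n}*D^{[1-n,0]}*D^{\ge1}\subseteq\mathcal X_{\mathcal U}*\mathcal X_{\mathcal U}*\mathcal Y_{\mathcal U}*\mathcal Y_{\mathcal U}=\mathcal X_{\mathcal U}*\mathcal Y_{\mathcal U},$$
so we have a t-structure. It satisfies $\sigma(M[i])=tM[i]$ for $0\le i<n$. This gives both $\mathcal X_{\mathcal U}\cap\mathcal M=\mathcal U$ and $(*)$.

Conversely, let $(\mathcal X,\mathcal Y)$ be as in the theorem and put $\mathcal U=\mathcal X\cap\mathcal M$. By $(*)$, each $M\in\mathcal M$ lies in a triangle $U_M\to M\to Y\to U_M[1]$ with $U_M\in\mathcal U$ and $Y[n-1]\in\mathcal Y\subseteq D^{\ge1-n}$. Thus $Y\in D^{\ge0}$, so $U_M\to M$ is a monomorphism with cokernel $Y$.

Since $Y[i]\in\mathcal Y$ for $i<n$, Lemma 2.1 shows that $\mathcal U$ is an $n$-torsion class with $fM=Y$. Now $\mathcal X_{\mathcal U}\subseteq\mathcal X$ and $\mathcal Y_{\mathcal U}\subseteq\mathcal Y$, which forces the two t-structures to coincide. The two constructions are therefore inverse, and both preserve inclusions. ∎

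## 4. Proof of Theorem B

In this section $\perp$ refers to Hom. We claim that
$$\mathcal U^+={}^\perp(f\mathcal M). \tag{2}$$

If $X\in{}^\perp(f\mathcal M)$, a left $\mathcal M$-approximation $X\to M$ factors through $tM$, and $X\to tM$ is again a left approximation. So $X\in\mathcal U^+$.

For the converse, consider (1). The bounded complex $tV^\bullet$ has terms in $\mathcal U$, and $\operatorname{Hom}(U,tV^\bullet)=\operatorname{Hom}(U,V^\bullet)$ is exact for all $U\in\mathcal U$. Hence $tV^\bullet$ is contractible. In particular its first differential is monic, so $tV^1\cap fM=0$ inside $V^1$. If $X\in\mathcal U^+$, any composite $X\to fM\subseteq V^1$ factors through an object of $\mathcal U$. It therefore lands in $tV^1\cap fM=0$. This proves (2).

**Part 1.** A torsion pair induces $\mathcal U$ exactly when $\mathcal U\subseteq\mathcal T$ and $f\mathcal M\subseteq\mathcal F=\mathcal T^\perp$. Now apply (2).

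**Part 2.** The class ${}^\perp(\mathcal U^\perp)$ lies between $\mathcal U$ and $\mathcal U^+$, and it is contained in every torsion class containing $\mathcal U$. It is closed under quotients and extensions. If $\mathcal A$ is noetherian, each object has a maximal subobject in this class, so it is a torsion class.

If $\mathcal A$ is artinian, put $\mathcal F=(\mathcal U^+)^\perp$. Given $X$, choose a minimal $X'\subseteq X$ with $X/X'\in\mathcal F$. As $\mathcal F$ is closed under subobjects and extensions, $X'\in{}^\perp\mathcal F$, and ${}^\perp\mathcal F=\mathcal U^+$ by (2). So $(\mathcal U^+,\mathcal F)$ is a torsion pair.

**Part 3.** Each $X$ has a minimal left $\mathcal M$-approximation $X\to M_X$, and $X\in\mathcal U^+$ if and only if $M_X\in\mathcal U$. Hence $(\bigcap_\lambda\mathcal U_\lambda)^+=\bigcap_\lambda\mathcal U_\lambda^+$ and $\mathcal U^+\cap\mathcal M=\mathcal U$.

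**Part 4.** Let $H$ be the complex path algebra of $1\to2\leftarrow3\to4\leftarrow5$. Then $\tau^{-2}H$ is the sum of the indecomposable injectives. By the tensor product theorem of Herschend and Iyama [HI],
$$\mathcal M=\operatorname{add}\bigoplus_{i=0}^2(\tau^{-i}H)^{\otimes n}$$
is $n$-cluster tilting over $H^{\otimes n}$.

Let $X$ and $X'$ be the indecomposable representations with supports $\{2,3\}$ and $\{3,4\}$. They are neither projective nor injective, so they are summands of $\tau^{-1}H$. Among indecomposables, each maps nontrivially only to itself and to injectives. Injectives map nontrivially only to injectives.

Put $N=X^{\otimes(n-1)}$, and let $\mathcal I$ be the set of indecomposable injective $H^{\otimes n}$-modules. By (S), $\mathcal U=\mathcal I\cup\{X\otimes N\}$ and $\mathcal U'=\mathcal I\cup\{X'\otimes N\}$ are $n$-torsion classes. Their meet is $\mathcal I$.

The module $S(3)\otimes N$ is a quotient of both $X\otimes N$ and $X'\otimes N$, so it lies in $T(\mathcal U)\cap T(\mathcal U')$. It receives no nonzero map from $\mathcal I$, so it is not in $T(\mathcal I)$. ∎

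## 5. The building block

From now on $n\ge2$. We construct one algebra whose simple projectives and simple injectives behave like the inputs and outputs of a logic gate. The construction uses the type A combinatorics of [OT] and the idea of slices from [IO]. We prove the properties we need directly.

### 5.1. The category

Let $P$ be the set of strictly increasing integer sequences $x=(x_i)_{i\in\mathbb Z}$ with $x_{i+n+1}=x_i+4(n+1)$, ordered coordinatewise. Coordinates are counted and modified modulo $n+1$. Write $\varepsilon_i$ for the indicator sequence of the residue class of $i$. Put $(\Sigma x)_i=x_{i+1}$, and for an integer $m$ put $(x+m)_i=x_i+m$.

Make $P$ a $\Bbbk$-linear category by setting
$$\operatorname{Hom}(x,y)=\begin{cases}\Bbbk&\text{if }x_i\le y_i<x_{i+1}\text{ for all }i,\\0&\text{otherwise.}\end{cases}$$
Basis morphisms compose to the basis morphism when there is one, and to zero otherwise. This is a quotient of the incidence category of the poset $P$.

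Define elements $d,c^j,a^j$ of $P$, for $j$ modulo $n+1$, by
$$d_i=4i,\qquad c^j=d-2\varepsilon_{j-1}+4\varepsilon_j+\varepsilon_{j+1},\qquad a^j=d+4-\varepsilon_j.$$
Note that $\Sigma d=d+4$. Put
$$\Phi=\{x\in P: x\ge c^j\text{ or }x>d-\varepsilon_j\text{ for some }j\},\qquad\Omega=\Phi\setminus\Sigma\Phi.$$
The set $\Phi$ is an up-set, so $\Omega$ is convex. It is finite, since $\Phi$ is bounded below and $x\ge\Sigma d\in\Sigma\Phi$ whenever $x_0$ is large.

Each $d-\varepsilon_j$ is maximal in $P\setminus\Phi$. Consequently $d$ is minimal in $\Phi$, and $a^{j-1}=\Sigma(d-\varepsilon_j)$ is maximal in $\Omega$. Comparing coordinate $j-1$ shows that $c^j$ is also minimal in $\Phi$. Minimal elements of $\Phi$ lie in $\Omega$, because $\Sigma^{-1}x<x$. Finally,
$$c^j\le a^k\iff j\not\equiv k. \tag{3}$$

Suppose that $x,y\in P$ satisfy $x_i<y_i\le x_{i+1}$ for all $i$. Consider the $(n+1)$-cube of periodic sequences $z$ with $z_i\in\{x_i,y_i\}$, treating those that are not strictly increasing as zero objects. Totalising its basis morphisms with Koszul signs gives
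$$C(x,y)\colon\quad x\to C^1\to\cdots\to C^n\to y.$$

**Lemma 5.1.** *This is a complex. For $w\in\Omega$ the following hold, where complexes are extended by zeros.*

1. *If $y\in\Omega$, then $\operatorname{Hom}(w,C(x,y))$ is exact except possibly at the $y$-term. If moreover $y=x+1$, the cohomology there is $\Bbbk$ for $w=y$ and zero otherwise.*
2. *If $x\in\Omega$, then $\operatorname{Hom}(C(x,y),w)$ is exact except possibly at the $x$-term. If moreover $y=x+1$, the cohomology there is $\Bbbk$ for $w=x$ and zero otherwise.*

*Proof.* For any $w\in P$, the sequence $\operatorname{Hom}(w,C(x,y))$ is a tensor product of $n+1$ two-term complexes. The terms of factor $i$ are $\Bbbk$ or $0$ according to whether $x_i$, respectively $y_i$, lies in $[w_i,w_{i+1})$. The map is the identity if both are $\Bbbk$. In particular, $C(x,y)$ is a complex by Yoneda's lemma.

The tensor product is exact unless every $i$ has one of the types
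$$\text{(L)}\ \ w_i\le x_i<w_{i+1}\le y_i,\qquad\text{(R)}\ \ x_i<w_i\le y_i<w_{i+1}.$$
Type L at $i$ and type R at $i+1$ would give $x_{i+1}<y_i$, which is false. By periodicity, all indices have the same type. If all have type L, then $y\ge\Sigma w$, which is impossible for $w,y\in\Omega$. If all have type R, the cohomology is $\Bbbk$ at the $y$-term. When $y=x+1$, this case means exactly that $w=y$.

For part 2 the two types are $w_{i-1}<x_i\le w_i<y_i$ and $x_i\le w_{i-1}<y_i\le w_i$. Again the first cannot be followed by the second. If all indices have the second type, then $w\ge\Sigma x$, which is impossible. If all have the first type, the cohomology is $\Bbbk$ at the $x$-term. When $y=x+1$, this case means exactly that $w=x$. ∎

**Lemma 5.2.** *The category $\operatorname{add}\Omega$ is equivalent to an $n$-cluster tilting subcategory over a finite-dimensional bound quiver algebra $\Lambda$. The objects $d,c^j$ become simple projective modules, and the $a^j$ become simple injective modules.*

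*Proof.* Let $\Gamma$ be the category algebra of $\Omega$, and view its modules as contravariant functors on $\Omega$. By Iyama's higher Auslander correspondence [I2], $\operatorname{proj}\Gamma\simeq\operatorname{add}\Omega$ is $n$-cluster tilting over a finite-dimensional algebra provided that
$$\operatorname{gl.dim}\Gamma\le n+1\le\operatorname{dom.dim}\Gamma.$$

Let $y\in\Omega$. Vertices of the cube $C(y-1,y)$ outside $\Phi$ represent zero on $\Omega$, and the other vertices lie in $\Omega$. By Lemma 5.1(1), this complex gives a projective resolution of the simple functor $S_y$ of length at most $n+1$. This bounds the global dimension.

If $y-1\in\Phi$, then $y-1\in\Omega$, and Lemma 5.1(2) gives $\operatorname{Ext}^i(S_y,\Gamma)=0$ for $0\le i\le n$. If $y-1\notin\Phi$, then $\Sigma y-1\in\Omega$. In this case the injective envelope of $S_y$ is projective, since the Hom formula gives
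$$\operatorname{Hom}(y,-)^*\cong\operatorname{Hom}(-,\Sigma y-1).$$
So the first $n+1$ terms of the minimal injective resolution of $\Gamma$ are projective, as required.

Take $\Lambda$ basic. Its indecomposable projectives belong to $\Omega$ and have endomorphism ring $\Bbbk$, so $\Lambda$ is a bound quiver algebra. A minimal element of $\Omega$ receives no nonzero non-isomorphism from an indecomposable projective, so it is simple projective. Dually, maximal elements are simple injective. ∎

Call $d,c^j$ the *inputs* and $a^j$ the *outputs*. Together they are the *ports*. By Lemma 5.1, $C(x,y)$ is $n$-exact whenever $x,y\in\Omega$. Its differentials are radical.

### 5.2. Its $n$-torsion classes

Write $x[i\mapsto p]$ for $x$ with coordinate $i$ changed to $p$.

**Lemma 5.3.** *Let $W\subseteq\Omega$ be an $n$-torsion class, $x\in W$ and $x_i<p<x_{i+1}$. Put $x'=x[i\mapsto p]$ and $y=(\Sigma x)[i\mapsto p]$. If $x'\in\Omega$ and $y\in W\cup\Sigma\Phi$, then $x'\in W$.*

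*Proof.* If $y\in W$, apply (E) to $C(x,y)$, in which $x'$ is a summand of $C^1$.

Otherwise $x''=\Sigma^{-1}y=x[i+1\mapsto p]$ lies in $\Phi$ and below $x$, so it lies in $\Omega$. A basis morphism $x\to w$ kills $x''\to x$ exactly when $w_i\ge p$. This is also exactly when it factors through $g\colon x\to x'$. So $g$ is a weak cokernel of $x''\to x$.

Write $g=\iota g'$, where $\iota\colon tx'\hookrightarrow x'$. Then $g'$ kills $x''\to x$, so $g'=hg$ for some $h$. From $\iota hg=g\ne0$ and $\operatorname{End}(x')=\Bbbk$ we get $\iota h=1$. Hence $tx'=x'$. ∎

Write ${\uparrow}x=\{w\in\Omega:w\ge x\}$, and set
$$K=\{x\in\Omega:x\not\le d+4\},\qquad Z=K\cup{\uparrow}d\cup\bigcup_j{\uparrow}c^j.$$
All up-sets of $\Omega$, including $K$ and $Z$, are $n$-torsion classes by (S). No port lies in $K$.

**Lemma 5.4.** *The set $K\cup\{d\}$ is an $n$-torsion class.*

*Proof.* We first show that $\operatorname{Ext}^n(K,d)=0$. Let $x\in\Omega$. By [I1, Proposition A.1], a nonzero element of $\operatorname{Ext}^n(x,d)$ is represented by an $n$-exact sequence
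$$E\colon\quad d\to E^1\to\cdots\to E^n\to x,$$
whose first map is not a split monomorphism. By Lemma 5.1(2), that map factors through the first map of the $n$-exact sequence $C(d,d+1)$. Using weak cokernels, extend $1_d$ to a chain map $C(d,d+1)\to E$.

If its last component were zero, successive lifting along the weak kernels in $E$ would make it null-homotopic. Then $d\to C^1$ would split, which is false. So $\operatorname{Hom}(d+1,x)\ne0$. This forces $x\le d+4$, that is, $x\notin K$.

For $w\in K$ put $tw=w$. For $w\in\Omega\setminus K$, let $tw$ be the sum of the images of all maps $d\to w$. As $d$ is simple projective, $tw\in\operatorname{add}d$ and $\operatorname{Ext}^i(d,w/tw)=0$ for all $i\ge0$. For $x\in K$ and $0\le i<n$, both $\operatorname{Ext}^i(x,w)$ and $\operatorname{Ext}^{i+1}(x,tw)$ vanish. Hence so does $\operatorname{Ext}^i(x,w/tw)$. Apply Lemma 2.1. ∎

**Proposition 5.5.** *Let $W$ be an $n$-torsion class with $K\subseteq W\subseteq Z$.*

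1. *If $c^j\in W$, then ${\uparrow}c^j\subseteq W$. In particular $a^k\in W$ for all $k\not\equiv j$.*
2. *If $W$ contains $d$ and one output, it contains all outputs.*
3. *If $x\in W\setminus(K\cup\{d\})$, then $x_k<d_k+4$ for some $k$, and $a^k\in W$ for every such $k$.*

*Proof.* We first establish a rule.

> **(R)** If $x\in W$, $x+\varepsilon_i\in\Omega$, and $x_k>d_k$ for some $k\not\equiv i+1$, then $x+\varepsilon_i\in W$.

Indeed, $y=(\Sigma x)[i\mapsto x_i+1]$ lies in $\Phi$ and has $y_{k-1}=x_k>d_{k-1}+4$. So $y\in K\cup\Sigma\Phi$, and Lemma 5.3 applies. The rule has two consequences.

*(a) If $x\in W$ exceeds $d$ in at least two coordinates, then ${\uparrow}x\subseteq W$.*

If $x<w$ in $P$, then $x+\varepsilon_i\in P$ and $x+\varepsilon_i\le w$ for some $i$. Otherwise $x_i<w_i$ would always imply $x_{i+1}=x_i+1<w_{i+1}$, making all gaps of $x$ equal to $1$ and contradicting the period. So each element of ${\uparrow}x$ is reached from $x$ by unit steps, which stay in $\Omega$ by convexity. Rule (R) applies at every step.

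*(b) If $x=d+q\varepsilon_k\in W$ with $1\le q\le3$, then $W$ contains all outputs.*

The element $x+\varepsilon_{k+1}$ lies above $d$ and below every output, so it is in $\Omega$. Since $n\ge2$, we have $k\not\equiv k+2$, and (R) puts it in $W$. Now use (a).

Part 1 follows from (a) and (3).

For part 2, suppose $d,a^k\in W$. Lemma 5.3 with $x=d$, $i=k$ and $p=d_k+3$ has $y=a^k$. It gives $d+3\varepsilon_k\in W$, and (b) applies.

For part 3, we have $x\le d+4$, and $x\ne d+4$ because $d+4\in\Sigma\Phi$. So some $k$ has $x_k<d_k+4$, and $x\le a^k$ for each such $k$. Since $x\in Z\setminus(K\cup\{d\})$, either $x>d$ or $x\ge c^j$ for some $j$. Thus (a) or (b) applies to $x$. ∎

This already disproves join-semidistributivity. The classes $K\cup\{a^0\}$ and $K\cup\{a^1\}$ have the same join with $K\cup\{d\}$, whereas their meet is $K$.

## 6. Gluing inputs to outputs

Take a disjoint union of countably many copies of the bound quiver of $\Lambda$. In its category of finite-dimensional representations, let $\mathcal M$ be the sum of the copies of $\operatorname{add}\Omega$. An $n$-torsion class in $\mathcal M$ is a choice of $n$-torsion class in each copy.

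Choose disjoint pairs $(p_j,q_j)$, each consisting of a sink $p_j$ and a different vertex $q_j$ that is a source. The simple $S(p_j)$ is projective and $S(q_j)$ is injective, so both lie in $\mathcal M$.

Form a new bound quiver by identifying $p_j$ with $q_j$ and making all paths of length two through the new vertex zero. Let $G$ be the exact functor that sends a representation $X$ to the representation with $X_{p_j}\oplus X_{q_j}$ at the new vertex. Note that $GS(p_j)\cong GS(q_j)$.

Call an $n$-torsion class $\mathcal U\subseteq\mathcal M$ *balanced* if $S(p_j)\in\mathcal U\iff S(q_j)\in\mathcal U$ for every $j$.

The new vertices are nodes in the sense of Martínez-Villa [MV]. Gluing of $n$-cluster tilting subcategories was developed by Vaso [V] for representation-directed algebras. We need the following version, which also controls torsion classes.

**Proposition 6.1.** *The category $G\mathcal M$ is $n$-cluster tilting in the finite-dimensional representations of the glued quiver. The map $\mathcal U\mapsto G\mathcal U$ is an order isomorphism from the balanced $n$-torsion classes onto $n\text{-tors}\,G\mathcal M$.*

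*Proof.* **Hom and Ext.** The functor $G$ is essentially surjective: at a glued vertex, assign the common kernel of the outgoing arrows to $p_j$, and a complement to $q_j$.

A morphism $GX\to GY$ consists of:

* a morphism $X\to Y$;
* arbitrary linear maps $X_{q_j}\to Y_{p_j}$;
* linear maps $X_{p_j}\to Y_{q_j}$ that kill the incoming images and land in the common kernel of the outgoing arrows.

That kernel is zero if $Y$ has no summand $S(q_j)$. Hence, naturally in $X$,
$$\operatorname{Hom}(X,Y)\oplus\bigoplus_j\operatorname{Hom}_\Bbbk(X_{q_j},Y_{p_j})\subseteq\operatorname{Hom}(GX,GY), \tag{4}$$
with equality if $Y$ has no summand $S(q_j)$ for any $j$.

Suppose $X\in\mathcal M$ has no summand $S(p_j)$ for any $j$. We claim that for every $Y$,
$$\operatorname{Ext}^i(GX,GY)\cong\operatorname{Ext}^i(X,Y)\qquad(0<i<n). \tag{5}$$
Replacing the summands $S(q_j)$ of $Y$ by $S(p_j)$ changes neither side, so we may assume equality in (4).

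Since $\operatorname{Ext}^i(X,S(p_j))=0$ for $0\le i<n$, the first $n$ terms of the minimal projective resolution of $X$ have no summand $S(p_j)$. The functor $G$ sends every other indecomposable projective to a projective. The second summand in (4) is exact in $X$. Computing Ext with these $n$ terms gives (5).

**Cluster tilting.** Every object of $G\mathcal M$ is $GX$ with $X$ as in (5), and each $S(p_j)$ is projective. So $\operatorname{Ext}^i(G\mathcal M,GY)=0$ for all $0<i<n$ if and only if $Y\in\mathcal M$. This proves one orthogonality condition. It also shows that $GY\in G\mathcal M$ implies $Y\in\mathcal M$. The other orthogonality condition is dual.

The category $G\mathcal M$ is generating and cogenerating because $G$ is exact and essentially surjective. It is functorially finite because each vertex lies in the support of only finitely many $GM$ with $M\in\mathcal M$ indecomposable.

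**Balanced classes descend.** Let $\mathcal U$ be balanced, $M\in\mathcal M$ and $Y=fM$. Every object of $G\mathcal U$ is $GX$ for some $X\in\mathcal U$ without summands $S(p_j)$. By (5), $\operatorname{Ext}^i(GX,GY)=0$ for $0<i<n$.

Form $Y'$ from $Y$ by replacing each summand $S(q_j)$ by $S(p_j)$. If $S(q_j)$ is such a summand, it is not in $\mathcal U$, and so neither is $S(p_j)$. Therefore $\operatorname{Hom}(\mathcal U,Y')=0$.

If $X_{q_j}\ne0$, then $X$ maps onto $S(q_j)$. Both simples then lie in $\mathcal U$, and $Y'_{p_j}=\operatorname{Hom}(S(p_j),Y')=0$. So (4) gives $\operatorname{Hom}(GX,GY)\cong\operatorname{Hom}(GX,GY')=0$.

By Lemma 2.1, $G\mathcal U$ is an $n$-torsion class with torsion subobjects $GtM$. In particular, $GM\in G\mathcal U$ if and only if $M\in\mathcal U$.

**Every class arises.** Let $\mathcal U'\in n\text{-tors}\,G\mathcal M$, and put $\mathcal U=\{M\in\mathcal M:GM\in\mathcal U'\}$. The torsion subobject $N$ of $GM$ is invariant under all endomorphisms of $GM$.

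Consider its space at a glued vertex. If that space is not contained in $M_{p_j}$, then it contains $M_{p_j}$, by invariance under the maps $M_{q_j}\to M_{p_j}$ in (4). In either case it is the sum of its intersections with $M_{p_j}$ and $M_{q_j}$. Hence $N=GM'$ for a subrepresentation $M'\subseteq M$, and $M'\in\mathcal U$.

Now (4), (5) and the projectivity of $S(p_j)$ give $\operatorname{Ext}^i(\mathcal U,M/M')=0$ for $0\le i<n$. So $\mathcal U$ is an $n$-torsion class. It is balanced, and $G\mathcal U=\mathcal U'$. ∎

## 7. Proof of Theorem C

**Necessity in part 2.** In a length category, intersections of $n$-torsion classes are $n$-torsion classes [A1]. So are directed unions: the torsion subobjects of a given $M$ stabilise, and Lemma 2.1 applies. An interval is therefore an algebraic closure system on a countable set of indecomposables. Its compact elements are closures of finite sets, so there are countably many.

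**Construction.** Let $L$ be an algebraic lattice whose set $C$ of nonzero compact elements is countable. We may assume $C\ne\emptyset$. Then $L$ is isomorphic to the poset of *ideals* of $C$, meaning possibly empty down-sets closed under binary joins.

For each $u\in C$, take a row of at least two copies of $\Omega$, called *hub $u$*. For consecutive copies $H,H'$ in the row, glue $a^0$ of $H$ to $c^0$ of $H'$, and $a^1$ of $H'$ to $c^1$ of $H$. Every copy still has a free input $c^2$ and a free output $a^2$.

For each ordered pair $(u,v)\in C^2$, take one more copy, called *gate $(u,v)$*. Put $z=u\vee v$ and glue as follows.

| Port of the gate | Glued to a free |
|---|---|
| $c^1$ | output of hub $u$ |
| $d$ | output of hub $v$ |
| $c^2$ | output of hub $z$ |
| each $a^k$ with $k\not\equiv1$ | input of hub $u$ |
| $a^1$ | input of hub $z$ |

Make the rows long enough that no port is used twice. Finite rows suffice if $L$ is finite, and the glued algebra is then finite-dimensional. Otherwise use rows indexed by $\mathbb N$. Each glued pair touches exactly one hub, and we *label* both its ports by that hub.

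On each copy, define two $n$-torsion classes.

* The *bottom* is $K\cup\{d\}$ on a hub copy (Lemma 5.4), and $K$ on a gate.
* The *top* is the smallest $n$-torsion class containing the bottom and all glued inputs of that copy.

Each top lies in $Z$. It contains $d$ and some $c^j$, so it contains all outputs by Proposition 5.5(1),(2). The family $W_{\min}$ of bottoms contains no glued port, and the family $W_{\max}$ of tops contains every glued port. Both are therefore balanced.

By Proposition 6.1, it suffices to identify the balanced classes between $W_{\min}$ and $W_{\max}$ with the ideals of $C$.

**From ideals to balanced classes.** Let $J$ be an ideal. On hub $u$, let $W_J$ be the top in every copy if $u\in J$, and the bottom otherwise. On gate $(u,v)$, put
$$W_J=\begin{cases}K&u,v\notin J,\\K\cup{\uparrow}c^1&u\in J,\ v\notin J,\\K\cup\{d\}&u\notin J,\ v\in J,\\\text{the top}&u,v\in J.\end{cases}$$
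These are $n$-torsion classes between bottom and top, by (S), Lemma 5.4 and Proposition 5.5(1).

We have $u\vee v\in J$ exactly when $u,v\in J$. Together with (3), this shows that a glued port lies in $W_J$ exactly when its label lies in $J$. Hence $W_J$ is balanced, and $W_J\subseteq W_{J'}$ if and only if $J\subseteq J'$.

**From balanced classes to ideals.** Let $W$ be balanced, with $W_{\min}\subseteq W\subseteq W_{\max}$. Let $J$ be the set of $u\in C$ such that $W$ exceeds the bottom on some copy in hub $u$.

*Step 1: hubs.* On a hub copy where $W$ exceeds the bottom, it contains an output by Proposition 5.5(3), and so all outputs by Proposition 5.5(2). By balance, it then contains a glued input of each neighbouring copy, and exceeds the bottom there too.

Thus $W$ contains all outputs of hub $u$ if $u\in J$, and no glued port of hub $u$ if $u\notin J$. On gate $(u,v)$ with $z=u\vee v$, it follows that
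$$c^1\in W\iff u\in J,\qquad d\in W\iff v\in J,\qquad c^2\in W\iff z\in J. \tag{6}$$
Moreover, if an output of a gate lies in $W$, its label lies in $J$.

*Step 2: $J$ is an ideal.* Suppose $u\le z$ and $z\in J$. On gate $(u,z)$ we have $c^2\in W$. Proposition 5.5(1) gives $a^0\in W$, so $u\in J$.

Suppose $u,v\in J$. On gate $(u,v)$ we have $c^1,d\in W$. Proposition 5.5(1),(2) give $a^1\in W$, so $u\vee v\in J$.

*Step 3: $W=W_J$ on each gate $(u,v)$.* If $z=u\vee v\in J$, then $W$ contains all three glued inputs by (6) and Step 2, so it is the top.

Suppose $z\notin J$, so that $a^1\notin W$. Let $x\in W\setminus(K\cup\{d\})$. By Proposition 5.5(3), $x_1=d_1+4$ and $W$ contains some $a^k$ with $k\not\equiv1$. Hence $u\in J$.

We claim that $x\ge c^1$. The top lies in the up-set $K\cup{\uparrow}c^1\cup{\uparrow}d\cup{\uparrow}c^2$, so we may assume $x\ge d$ or $x\ge c^2$. The element $c^2$ is smaller than $d$ only in coordinate $1$, so $x\ge d$ in either case. Also $x_2>x_1=d_2$. Therefore
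$$x\ge d+4\varepsilon_1+\varepsilon_2\ge c^1.$$

Conversely, if $u\in J$, then ${\uparrow}c^1\subseteq W$ by (6) and Proposition 5.5(1). Finally, $d\in W$ exactly when $v\in J$. So $W=W_J$ on the gate.

*Step 4: $W=W_J$ on each hub $u$.* For $u\notin J$ this holds by definition. For $u\in J$, each glued input of the hub is paired with an output of the same hub or with a gate output labelled $u$. These outputs lie in $W$ by Steps 1 and 3. By balance, $W$ contains all glued inputs of the hub, so it is the top on every copy.

Thus $J\mapsto GW_J$ is an order isomorphism from the ideals of $C$ onto the interval $[GW_{\min},GW_{\max}]$ of $n\text{-tors}\,G\mathcal M$. The category $G\mathcal M$ has countably many indecomposables, and finitely many if $L$ is finite. This proves both parts of Theorem C. ∎
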